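% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification=\magstep1
\NoBlackBoxes
\nologo

\def\IN{{\Bbb N}}
\def\IR{{\Bbb R}}
\def\cC{{\Cal C}}
\def\cP{{\Cal P}}
\def\dist{\operatorname{dist}}
\def\endprf{{\hfill $\square$}}

\topmatter
\title Differentiable functions on subanalytic sets.
A direct proof of the paratangent criterion\endtitle
\rightheadtext{A direct proof of the paratangent criterion}

\abstract
Whitney asked in 1934 which functions on a closed subset $X$ of
$\IR^n$ have extensions of class $\cC^p$. Bierstone, Milman and
Paw\l ucki showed that, for compact subanalytic $X$, it suffices
that the function satisfy their paratangent criterion to some order
$q=q_X(p)$. Their proof passes through a uniformization of $X$ and a
composite function theorem. We give a short proof that uses neither
of these, nor Whitney's extension theorem. The extension is a finite
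sum of explicit terms, at most one for each dimension. The proof works
in every polynomially bounded $o$-minimal structure on the real field,
and the statement fails in every other $o$-minimal structure on it.
\endabstract
\endtopmatter

\document

\head 1. Introduction\endhead

Whitney's extension theorem \cite{W1} describes the fields of Taylor
polynomials of $\cC^p$ functions on a closed set $X\subset\IR^n$.
Whitney also asked how to decide, from its values alone, whether a
function $f:X\to\IR$ has a $\cC^p$ extension, and he settled the case
$n=1$ \cite{W2}. Glaeser \cite{G} settled the case $p=1$ by iterating
limits of secants. Bierstone, Milman and Paw\l ucki \cite{BMP2} carried
Glaeser's construction to every order $q$. They attach to $X$ a
{\it paratangent bundle} $\tau^q(X)$, whose elements are linear forms on
the polynomials of degree at most $q$, and to $f$ a bundle
$\nabla^qf\subset\tau^q(X)\times\IR$ (see Definition 2.1 below). Their
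criterion of order $q$, written $\nabla^qf:\tau^q(X)\to\IR$, requires
$\nabla^qf$ to be the graph of a function on $\tau^q(X)$. Their main
result is the following.

\proclaim{Theorem 1.1 \cite{BMP2, Thm. 1.3}}
For every compact subanalytic set $X\subset\IR^n$ and every $p\in\IN$,
there is an integer $q_X(p)\ge p$ with the following property. Any
$f:X\to\IR$ that satisfies
$$
\nabla^qf:\ \tau^q(X)\to\IR
$$
for some $q\ge q_X(p)$ is the restriction of a function
$F\in\cC^p(\IR^n)$. Given $a\in X$ with $\nabla^q_af=0$, one can take
$F$ to be $p$-flat at $a$.
\endproclaim

(A function is {\it $p$-flat} at $a$ if its derivatives of orders
$0,\dots,p$ vanish at $a$.)

The proof in \cite{BMP2} writes $X$ as the image of a compact analytic
manifold by an analytic mapping $\varphi$, using the uniformization
theorem \cite{BM}. It shows that $f\circ\varphi$ is $\cC^q$ and formally
a composite with $\varphi$, and then applies the composite function
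theorem of \cite{BMP1}. Most of the difficulty lies in that theorem.
Its proof uses Grauert--Hironaka division, diagrams of initial
exponents, stratification of fibre products of $\varphi$, stabilization
of ideals of relations, a Hestenes lemma for regular sets, and Whitney's
extension theorem. The later treatment in \cite{BCM} follows the same
plan.

Izumi \cite{I} proved that the paratangent criterion is sufficient for
certain other sets, including classical fractals. Fefferman \cite{F}
solved Whitney's problem for all compact sets, without loss of
differentiability, by a criterion equivalent to a variant of the
paratangent one \cite{BMP3}. That variant involves limits over clusters
of many points. The hypothesis of Theorem 1.1 involves only pairs of
points. For a general compact set it does not imply $\cC^2$
extendability, even if it holds for all $q$ (Final Remarks 4.8).

We prove Theorem 1.1 directly on $X$, using none of the results above.
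The only geometric tools are four basic properties of definable sets,
listed in Section 3. The proof therefore gives more.

\proclaim{Theorem 1.2}
The assertion of Theorem 1.1 holds for every compact set
$X\subset\IR^n$ that is definable in a polynomially bounded $o$-minimal
expansion of the real field.
\endproclaim

This contains Theorem 1.1, since compact subanalytic sets are definable
in the polynomially bounded $o$-minimal structure
$\IR_{\text{an}}$ \cite{DM}.

The starting point is that sections of $\tau^q(X)$ can be
differentiated, and that $\nabla^qf$ commutes with differentiation
(Section 2). By differentiating along a curve, we find that $f$ has a
Taylor polynomial $J_af$ of a given order $k$ at each $a\in X$, if $q$
is large (Section 3). Near the smooth part of a definable set
$A\subset X$, we then approximate $f$ by
$$
x\ \mapsto\ (J_{\pi(x)}f)(x)\ ,
$$
where $\pi(x)$ is the point of $A$ nearest to $x$. The rest of $A$ is
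handled by induction on dimension (Section 4). We ask only that the
error be $O(\dist(x,A)^k)$ on $X$. So the polynomials $J_af$ need not
form a Whitney field, and the algebra that serves in \cite{BMP1} to
produce such a field is not needed.

Several ingredients come from earlier work. The form of the induction,
in which the order of flatness is chosen after the exceptional set, is
that of \cite{BMP1, Prop. 6.1}. Lemma 2.4 extends the computation with
difference quotients in \cite{BMP2, Lemma 4.20}. Alternate division and
differentiation, as in Lemma 3.1, is a classical device
(cf. \cite{P}). Cutting off a polynomial attached to the foot point
$\pi(x)$ is the usual way to extend a definable Whitney field from a
cell \cite{KP}, \cite{KPV}; see also \cite{FL} and \cite{BC}.

\head 2. Differentiation in the paratangent bundle\endhead

Let $X\subset\IR^n$ be compact. Let $\cP_q$ be the space of polynomials
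of degree at most $q$ in $y=(y_1,\dots,y_n)$, with the Euclidean norm
$|\cdot|$ of the coefficients, and give $\cP_q^*$ the dual norm. We write
$\delta_a\in\cP_q^*$ for evaluation at $a$, and $T^k_aG$ for the Taylor
polynomial of order $k$ of a function $G$ at $a$. The letter $C$ denotes
constants that may change from line to line. They may depend on the
sets, functions and integers that have been fixed, but not on variable
points, polynomials or linear forms.

For $a,b\in X$ and $\eta\in\cP_q^*$, put
$$
[\eta]_{a,b}\ :=\ \max_{|\alpha|\le q}\ |a-b|^{q-|\alpha|}\,
\big|\eta\big((y-b)^\alpha/\alpha!\big)\big|\ .
$$
A {\it bundle} over $X$ is a subset of $X\times V$, where $V$ is a
vector space, whose fibres are linear subspaces of $V$.

\definition{Definition 2.1}
Call a bundle $\Gamma\subset X\times\cP_q^*\times\IR$ {\it saturated} if
it contains $(a,\xi,\lambda)$ whenever there are sequences
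$(a_j,\xi_j,\lambda_j)$, $(b_j,\eta_j,\mu_j)$ in $\Gamma$ such that
$$
a_j,b_j\to a\ ,\quad \xi_j+\eta_j\to\xi\ ,\quad
\lambda_j+\mu_j\to\lambda\ ,\quad \sup_j\,[\eta_j]_{a_j,b_j}<\infty\ .
$$
For $f:X\to\IR$, let $\nabla^qf$ be the smallest saturated bundle
containing $(a,\delta_a,f(a))$ for all $a\in X$. The bundle
$\tau^q(X)\subset X\times\cP_q^*$ is defined in the same way, with the
last coordinate omitted.
\enddefinition

These are the bundles of \cite{BMP2, Defs. 4.12 and 4.16}, where they
are reached by adjoining such limits until nothing new appears (see
Final Remarks 4.8(1)). Saturated bundles are closed, as one sees by
taking $(b_j,\eta_j,\mu_j)=(a_j,0,0)$.

For the rest of this section, assume that $\nabla^qf:\tau^q(X)\to\IR$.
Write $\tau_a$ for the fibre of $\tau^q(X)$ over $a$, and $L_a$ for the
linear function $\nabla^q_af:\tau_a\to\IR$. Thus $L_a(\delta_a)=f(a)$.

\proclaim{Lemma 2.2}
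For all $a,b\in X$, $\xi\in\tau_a$ and $\eta\in\tau_b$,
$$
|L_a(\xi)+L_b(\eta)|\ \le\ C\big(|\xi+\eta|+[\eta]_{a,b}\big)\ .
$$
\endproclaim

\demo{Proof}
There are $\varepsilon>0$ and $C$ such that the inequality holds when
$|a-b|\le\varepsilon$. Otherwise, by homogeneity and compactness, we
could find sequences with $a_j,b_j\to a$, $\xi_j+\eta_j\to0$,
$[\eta_j]_{a_j,b_j}\to0$ and $L_{a_j}(\xi_j)+L_{b_j}(\eta_j)=1$. This
would give $(a,0,1)\in\nabla^qf$, whereas $L_a(0)=0$. In particular,
$|L_a(\xi)|\le C|\xi|$. This bound settles the case $|a-b|>\varepsilon$,
where $|\eta|\le C[\eta]_{a,b}$ and $|\xi|\le|\xi+\eta|+|\eta|$.
\endprf
\enddemo

It follows that $f$ is bounded. The function $(a,\xi)\mapsto L_a(\xi)$
is continuous on $\tau^q(X)$, since it is locally bounded and its graph
is closed. Extending $L_a$ by zero on the orthogonal complement of
$\tau_a$, we get a polynomial $P_a\in\cP_q=\cP_q^{**}$ such that
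$$
L_a(\xi)=\xi(P_a)\ \text{ for }\xi\in\tau_a\ ,\qquad |P_a|\le C\ ,\qquad
P_a=0\ \text{ if }L_a=0\ .
\tag 2.3
$$

We say that $\xi\in\cP_q^*$ has {\it order $\le j$ at $a$} if
$\xi((y-a)^\alpha)=0$ for $j<|\alpha|\le q$.

\proclaim{Lemma 2.4}
Let $U\subset\IR^d$ be open, and let $\gamma:U\to X\subset\IR^n$ and
$\xi:U\to\cP_q^*$ be $\cC^s$ mappings, $s\ge1$. Suppose that each
$\xi(u)$ lies in $\tau_{\gamma(u)}$ and has order $\le j$ at
$\gamma(u)$, where $j+s\le q$. Then $\ell(u):=L_{\gamma(u)}(\xi(u))$ is
$\cC^s$. For $|\beta|\le s$, the form $D^\beta\xi(u)$ lies in
$\tau_{\gamma(u)}$ and has order $\le j+|\beta|$ at $\gamma(u)$, and
$$
D^\beta\ell(u)\ =\ L_{\gamma(u)}\big(D^\beta\xi(u)\big)\ .
$$
\endproclaim

\demo{Proof}
By induction, it suffices to treat $s=1$. Fix $u\in U$ and a coordinate
vector $e$, and put $a=\gamma(u)$, $b=\gamma(u+te)$. The sum of
$-\xi(u)/t\in\tau_a$ and $\eta:=\xi(u+te)/t\in\tau_b$ tends to
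$\partial_e\xi(u)$ as $t\to0$. Moreover, $[\eta]_{a,b}$ stays bounded:
the terms with $|\alpha|=q$ vanish because $j<q$, and the others contain
a factor $|a-b|=O(|t|)$.

By Lemma 2.2, the quotient $(\ell(u+te)-\ell(u))/t$ is bounded as
$t\to0$. By saturation, each of its limit values $\lambda$ satisfies
$(a,\partial_e\xi(u),\lambda)\in\nabla^qf$. Hence
$\partial_e\xi(u)\in\tau_a$, and $\partial_e\ell(u)$ exists and equals
$L_a(\partial_e\xi(u))$, which is continuous in $u$. Finally, for
$j+1<|\alpha|\le q$, differentiating the identity
$\xi(u)((y-\gamma(u))^\alpha)=0$ gives
$(\partial_e\xi(u))((y-\gamma(u))^\alpha)=0$, because $\xi(u)$ also kills
the monomials of degree $|\alpha|-1$ in $y-\gamma(u)$.
\endprf
\enddemo

\head 3. Taylor polynomials on a definable set\endhead

\subhead Definable sets\endsubhead
From now on, ``definable'' refers to a fixed polynomially bounded
$o$-minimal expansion of the real field, and $X$ is compact and
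definable. Any set described by a first-order formula in definable data
is definable. We use the following standard facts
\cite{DM, Section 4 and Appendix C}.

(O1) {\it Generic smoothness.} Let $h$ be a definable mapping on a
nonempty compact set $A$, and let $r\in\IN$. There is a closed definable
$B\subset A$ with $\dim B<\dim A$ such that $A\setminus B$ is a $\cC^r$
submanifold on which $h$ is $\cC^r$. (Here $\dim\emptyset=-1$.)

(O2) {\it Curves.} A point in the closure of a definable set is the
limit, as $t\to0^+$, of a definable curve in that set. A definable
function of $t$ is $\cC^1$ and of constant sign for small $t>0$, and has
a limit in $[-\infty,\infty]$ as $t\to0^+$.

(O3) {\it Zero sets.} For each $r\in\IN$, a closed definable subset of
$\IR^n$ is the zero set of a definable $\cC^r$ function on $\IR^n$.

(O4) {\it \L ojasiewicz's inequality.} Let $v\ge0$ be a continuous
definable function on a compact set, and let $h$ be continuous and
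definable on $\{v>0\}$. Then $v^Nh$ is bounded for some $N\in\IN$. (This
is the usual inequality, applied to $v$ and to $v/(1+|h|)$ extended by
zero.)

For a closed set $A$, put $d_A(x):=\min\{1,\dist(x,A)\}$, with
$d_\emptyset:=1$. Fix an integer $k\ge1$. In Lemmas 3.1 and 3.4, we
assume that $\nabla^qf:\tau^q(X)\to\IR$, where $q\ge\dim\cP_k$. In
particular, $q\ge k+1$.

\subhead Limits along a curve\endsubhead

\proclaim{Lemma 3.1}
Let $a\in X$ and $P\in\cP_q$. If $\xi(P)=0$ for all $\xi\in\tau_a$, then
$P(a)=0$ and $|P(x)|/|x-a|^{k+1}$ is bounded on $X\setminus\{a\}$.
\endproclaim

\demo{Proof}
We have $P(a)=0$ since $\delta_a\in\tau_a$. Suppose that the quotient is
unbounded. By (O2), it tends to $\infty$ along a definable curve
$\gamma(t)\in X\setminus\{a\}$ with $\gamma(t)\to a$ as $t\to0^+$.

We work with germs at $t=0^+$. For nonzero definable germs, write
$u\succ v$ if $v/u\to0$. The space $V:=\{R\circ\gamma:R\in\cP_q\}$
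consists of bounded germs, and their quotients have limits by (O2). So
Gaussian elimination gives a basis $1=u_0\succ u_1\succ\dots\succ u_r$
of $V$. Define $e_i\in\cP_q^*$ by $R\circ\gamma=\sum e_i(R)u_i$, so that
$\delta_{\gamma(t)}=\sum u_i(t)e_i$.

We claim that, for each $j\le\min(q,r)$, there is a definable germ
$$
\xi_j(t)\ =\ e_j+\sum_{i>j}v_i(t)e_i\ \in\ \tau_{\gamma(t)}\ ,\qquad
1\succ v_{j+1}\succ\dots\succ v_r\ ,
$$
of order $\le j$ at $\gamma(t)$ (the $v_i$ depend on $j$). Take
$\xi_0=\delta_\gamma$. Given $\xi_j$ with $j<\min(q,r)$, the $v_i$ are
nonzero and tend to $0$. So their derivatives are nonzero, and
$v'_{j+1}\succ\dots\succ v'_r$ by (O2) and l'H\^opital's rule. By
Lemma 2.4, we can take $\xi_{j+1}:=\xi_j'/v'_{j+1}$. This proves the
claim.

Since $\tau^q(X)$ is closed, $e_j=\lim\xi_j(t)\in\tau_a$ for
$j\le\min(q,r)$. Hence the nonzero germ $P\circ\gamma$ is a combination
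of the $u_i$ with $i>q$. In particular, $r>q$ and
$P\circ\gamma=O(u_q)$. On the other hand, by Taylor's formula, the germs
that are $O(|\gamma-a|^{k+1})$ form a subspace of $V$ of codimension at
most $\dim\cP_k\le q$. This subspace contains a nonzero combination $w$
of $u_0,\dots,u_q$, and $u_q=O(w)$. So
$P\circ\gamma=O(|\gamma-a|^{k+1})$, a contradiction.
\endprf
\enddemo

\subhead Reduced Taylor polynomials\endsubhead
The values of a function on $X$ determine its Taylor polynomial at $a$
only up to polynomials that are small on $X$. We remove this ambiguity
by an orthogonal projection.

\definition{Definition 3.2}
For $a\in X$, let $N_a$ be the space of $R\in\cP_k$ such that $|R(x)|$
is bounded on $X$ by a multiple of $|x-a|^{k+1}$. Let $c(a)$ be the least
number $\ge1$ such that
$$
|R(x)|\ \le\ c(a)\,|R|\,|x-a|^{k+1}\ ,\qquad R\in N_a\ ,\ x\in X\ .
$$
(It exists because $N_a$ is finite-dimensional.) Let
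$\Pi_a:\cP_k\to\cP_k$ be the orthogonal projection with kernel $N_a$. The
{\it reduced Taylor polynomial} of $G\in\cC^k(\IR^n)$ at $a$ is
$J_aG:=\Pi_aT^k_aG$.
\enddefinition

The mappings $a\mapsto c(a)$ and $a\mapsto\Pi_a$ are definable, and
depend only on $X$ and $k$. Let $G\in\cC^{k+1}(\IR^n)$. Since
$T^k_aG-J_aG\in N_a$ has norm at most $|T^k_aG|\le C$, Taylor's formula
gives
$$
|G(x)-J_aG(x)|\ \le\ C\,c(a)\,|x-a|^{k+1}\ ,\qquad a,x\in X\ .
\tag 3.3
$$
The same estimate holds for $f$ if we put $J_af:=J_aP_a$, with $P_a$ as
in (2.3):

\proclaim{Lemma 3.4}
For $a\in X$ and $x\in\IR^n$, the linear form
$\xi_{a,x}:P\mapsto J_aP(x)$ on $\cP_q$ lies in $\tau_a$ and has order
$\le k$ at $a$, and $L_a(\xi_{a,x})=J_af(x)$. Moreover,
$$
|f(x)-J_af(x)|\ \le\ C\,c(a)\,|x-a|^{k+1}\ ,\qquad a,x\in X\ .
$$
\endproclaim

\demo{Proof}
If $\tau_a$ annihilates $P$, then $T^k_aP\in N_a$ by Lemma 3.1, so
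$\xi_{a,x}(P)=0$. Therefore $\xi_{a,x}\in\tau_a$. Its order is $\le k$
because it factors through $T^k_a$, and $L_a(\xi_{a,x})=J_af(x)$ by
(2.3).

Let $x\in X$. Applying (3.3) to a basis of $\cP_q$, we get
$|\delta_x-\xi_{a,x}|\le Cc(a)|x-a|^{k+1}$. Also
$[\delta_x]_{a,x}=|x-a|^q\le C|x-a|^{k+1}$. The estimate now follows from
Lemma 2.2, with $b=x$, $\xi=-\xi_{a,x}$ and $\eta=\delta_x$.
\endprf
\enddemo

The next lemma says that a reduced polynomial which is small on $X$ has
small coefficients. It involves neither $f$ nor $q$.

\proclaim{Lemma 3.5}
Let $B\subset A$ be closed definable subsets of $X$ such that
$a\mapsto\Pi_a$ is continuous on $A\setminus B$, and let $l\in\IN$. For
every sufficiently large integer $m$, the following holds. If
$a\in A\setminus B$, $Q\in\Pi_a\cP_k$ and
$$
|Q(x)|\ \le\ d_B(a)^m+|x-a|^{k+1}\qquad\text{for all }x\in X\ ,
$$
then $|Q|\le C\,d_B(a)^l$.
\endproclaim

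\demo{Proof}
Let $\Sigma:=\{(a,R):a\in A\setminus B,\ \Pi_aR=R,\ |R|=1\}$. By
continuity of $\Pi_a$, this is the part of the compact set
$\overline\Sigma$ where $d_B(a)>0$. The function
$$
h(a,R)\ :=\ \max_{x\in X}\ \big(d_B(a)^l\,|R(x)|-|x-a|^{k+1}\big)
$$
is continuous and definable. It is positive on $\Sigma$, since
$R\notin N_a$ there. By (O4) applied to $1/h$, we have
$d_B(a)^m\le Ch(a,R)$ on $\Sigma$ for all large $m$, with $C\ge1$. Given
$Q\ne0$ as in the statement, take $R=Q/|Q|$ and a point $x$ where the
maximum is attained. Then
$$
0\ <\ |Q(x)|\ \le\ C\big(h(a,R)+|x-a|^{k+1}\big)
\ =\ C\,d_B(a)^l\,|Q(x)|/|Q|\ ,
$$
and the assertion follows.
\endprf
\enddemo

\head 4. Construction of the extension\endhead

Theorem 1.2 will follow from the case $A=X$ of the next statement.

\proclaim{Proposition 4.1}
Let $A$ be a closed definable subset of $X$, and let $k\ge1$. There is an
integer $q(A,k)\ge k$ with the following property. Suppose that
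$\nabla^qf:\tau^q(X)\to\IR$, where $q\ge q(A,k)$, and that
$\nabla^q_zf=0$ for all $z$ in a finite set $Z\subset X$. Then there
exists $F\in\cC^k(\IR^n)$, $k$-flat on $Z$, such that
$$
|f-F|\ \le\ C\,d_A^{\,k}\qquad\text{on }X\ .
$$
\endproclaim

\demo{Proof}
We use induction on $\dim A$, for all $k$ at once. If $A=\emptyset$, take
$F=0$; this works because $f$ is bounded. Let $A\ne\emptyset$. By (O1),
there is a closed definable $B\subset A$ with $\dim B<\dim A$ such that
$S:=A\setminus B$ is a $\cC^{k+2}$ submanifold on which $\Pi_a$ and $c(a)$
are $\cC^{k+2}$.

\smallskip
{\it Step 1. Choices that do not depend on $f$, $q$ or $Z$.}
Let $U$ be the largest open set on which $d_A<1$, each point $x$ has a
unique nearest point $\pi(x)$ in $A$, and $\pi$ is a $\cC^{k+1}$ mapping
into $S$. Then $U$ and $\pi$ are definable, and $U$ is bounded and
disjoint from $B$. Since $S$ is open in $A$, the tubular neighbourhood
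theorem gives $S\subset U$.

By (O3), $\IR^n\setminus U$ is the zero set of a definable $\cC^{k+1}$
function $h$. Take a semialgebraic $\cC^{k+1}$ function
$\psi:\IR\to[0,1]$ equal to $1$ near $0$ and to $0$ on $[1,\infty)$. Put
$$
\chi(x)\ :=\ \psi\big(|x-\pi(x)|^2/h(x)^2\big)\ ,\qquad x\in U\ ,
$$
and $\chi:=0$ outside $U$. Then $\chi=1$ near $S$, and $\chi=0$ outside
the compact definable set $K:=\{x\in\overline U:d_A(x)\le|h(x)|\}$. A
point of $K\setminus U$ lies in $A\setminus S=B$, so
$K\setminus B\subset U$.

For $G\in\cC^{2k+1}(\IR^n)$, define
$$
EG(x)\ :=\ \chi(x)\,(J_{\pi(x)}G)(x)\ ,\qquad x\in U\ .
$$
This is a combination of the functions $(D^\alpha G)\circ\pi$,
$|\alpha|\le k$, with definable $\cC^{k+1}$ coefficients. Hence
$$
D^\beta EG(x)\ =\sum_{|\alpha|\le2k+1}w_{\alpha\beta}(x)\,
(D^\alpha G)(\pi(x))\ ,\qquad|\beta|\le k+1\ ,
\tag 4.2
$$
where the $w_{\alpha\beta}$ are continuous definable functions on $U$ that
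do not depend on $G$. By (O4), there are $N\in\IN$ and $C_0>0$ such that
$$
|w_{\alpha\beta}|\le C_0\,d_B^{-N}\quad\text{and}\quad
c\circ\pi\le C_0\,d_B^{-N}\qquad\text{on }K\setminus B\ ,
\tag 4.3
$$
$$
d_B^N\ \le\ C_0\,d_A\qquad\text{on }\{x\in X:\chi(x)\ne1\}\ .
\tag 4.4
$$
For (4.4), apply (O4) to $1/d_A$ on the closure of the set indicated,
which meets $A$ only in $B$.

Put $M:=(k+1)(N+2)$. Choose $m\ge M$ as in Lemma 3.5, with $l=M+N$, and
set
$$
q(A,k)\ :=\ \max\{\dim\cP_k,\ 2k+1,\ q(B,m)\}\ .
$$

\smallskip
{\it Step 2. The correction term.}
Let $f$, $q$ and $Z$ be as in the statement. By induction, there exists
$G\in\cC^m(\IR^n)$, $m$-flat on $Z$, such that $g:=f-G$ satisfies
$|g|\le Cd_B^m$ on $X$. Note that $m>2k+1$. Put $Q_a:=J_af-J_aG$ and
$$
H(x)\ :=\ \chi(x)\,Q_{\pi(x)}(x)\ ,\qquad x\in U\ ,
$$
with $H:=0$ outside $U$. Thus $H$ vanishes outside $K\setminus B$.

Let $\xi(x):=\chi(x)\xi_{\pi(x),x}$ for $x\in U$; that is,
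$\xi(x)(P)=EP(x)$. By Lemma 3.4, $H(x)=L_{\pi(x)}(\xi(x))-EG(x)$, and
Lemma 2.4 applies with $\gamma=\pi$, $j=k$ and $s=k+1$. Together with
(2.3) and (4.2), it shows that $H$ is $\cC^{k+1}$ on $U$, with
$$
D^\beta H(x)\ =\sum_{|\alpha|\le2k+1}w_{\alpha\beta}(x)\,
\big(D^\alpha(P_a-G)\big)(a)\ ,\qquad a=\pi(x)\ ,\ |\beta|\le k+1\ .
$$
In particular, $H$ is $k$-flat on $Z\cap S$. Since $H=0$ outside $K$, it
is $\cC^{k+1}$ on $\IR^n\setminus B$. By (2.3) and (4.3),
$$
|D^\beta H|\ \le\ C\,d_B^{-N}\qquad\text{on }\IR^n\setminus B\ ,\quad
|\beta|\le k+1\ .
\tag 4.5
$$

Next we bound $H$ itself. By (3.3) and Lemma 3.4,
$$
|g(x)-Q_a(x)|\ \le\ C\,c(a)\,|x-a|^{k+1}\ ,\qquad a,x\in X\ .
\tag 4.6
$$
Also $|g(x)|\le C(d_B(a)+|x-a|)^m$. Hence
$|Q_a(x)|\le Cc(a)\big(d_B(a)^m+|x-a|^{k+1}\big)$ on $X$, and Lemma 3.5
gives $|Q_a|\le Cc(a)d_B(a)^{M+N}$ for $a\in S$. If $x\in K\setminus B$
and $a=\pi(x)$, then $d_B(a)\le d_B(x)+d_A(x)\le2d_B(x)$. So (4.3) yields
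$$
|H|\ \le\ C\,d_B^M\qquad\text{on }\IR^n\ .
\tag 4.7
$$

\smallskip
{\it Step 3. $H$ is $\cC^k$ on $\IR^n$ and $k$-flat on $B$.}
We interpolate between (4.5) and (4.7) in the standard way. Let
$x\notin B$, $\rho:=d_B(x)$ and $r:=\rho^{N+2}/2$. On the ball of radius
$r$ about $x$, we have $\rho/2\le d_B\le2\rho$. By Taylor's formula and
the choice of $M$, on this ball
$$
|T^k_xH|\ \le\ C\big(\rho^M+r^{k+1}\rho^{-N}\big)\ \le\ C\,r^k\rho^2\ .
$$
Rescale to the unit ball. Since all norms on $\cP_k$ are equivalent,
$$
|D^\beta H(x)|\ \le\ C\,r^{k-|\beta|}\rho^2\ \le\ C\,d_B(x)^2\ ,\qquad
|\beta|\le k\ .
$$
So each of these derivatives, extended by zero to $B$, is differentiable
at every point of $B$, with differential zero. This proves the assertion.

\smallskip
{\it Step 4. The error.}
Put $F:=G+H\in\cC^k(\IR^n)$, and let $x\in X$. If
$d_B(x)^N\le C_0d_A(x)$, then (4.7) and $m\ge M\ge Nk$ give
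$$
|f(x)-F(x)|\ \le\ |g(x)|+|H(x)|\ \le\ C\,d_B(x)^M\ \le\ C\,d_A(x)^k\ .
$$
Otherwise, $\chi(x)=1$ by (4.4), so $x\in K\setminus B$. Then (4.6) and
(4.3) give
$$
|f(x)-F(x)|\ =\ |g(x)-Q_{\pi(x)}(x)|
\ \le\ C\,d_B(x)^{-N}d_A(x)^{k+1}\ \le\ C\,d_A(x)^k\ .
$$
By Steps 2 and 3, $F$ is $k$-flat on $Z\cap A$. Finally, multiply $F$ by a
$\cC^\infty$ function equal to $1$ near $A$ and to $0$ near
$Z\setminus A$. The product is $k$-flat on $Z$. It still satisfies the
estimate, because $f$ and $F$ are bounded on $X$.
\endprf
\enddemo

\demo{Proof of Theorems 1.1 and 1.2}
Let $k=\max(p,1)$ and $q_X(p):=q(X,k)$. Apply Proposition 4.1 with $A=X$,
taking $Z=\emptyset$ for the first assertion and $Z=\{a\}$ for the second.
Since $d_X=0$ on $X$, we get $F|X=f$. Note that $q_X(p)$ does not depend
on $a$.
\endprf
\enddemo

\remark{Final Remarks 4.8}
(1) In \cite{BMP2}, each bundle of Definition 2.1 is the last term of an
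increasing sequence of bundles $\Gamma^i$. Here $\Gamma^0$ is spanned by
the given generators, and $\Gamma^{i+1}$ is spanned fibrewise by the
limits from $\Gamma^i$ with $[\eta_j]_{a_j,b_j}\le1$. By homogeneity, the
bound $1$ can be replaced by any other. So the two definitions agree once
the sequence is known to stabilize.

Stabilization is a lemma of Glaeser \cite{G}; we recall the usual argument
(cf. \cite{F}). We claim that, if $\dim\Gamma^{2j+1}_a\le j$, then
$\Gamma^i_a$ is constant for $i\ge2j+1$. This is vacuous for $j=0$. Let
$j\ge1$. Since $\overline{\Gamma^{2j}}\subset\Gamma^{2j+1}$, we have
$\dim\Gamma^{2j}_b\le j$ for $b$ near $a$. For such $b$,
$\Gamma^{2j-1}_b=\Gamma^{2j}_b$, by induction if
$\dim\Gamma^{2j-1}_b<j$, and by dimension otherwise. The construction is
local, so the sequence is constant near $a$ from then on. Now take $j$ to
be the dimension of the ambient vector space.

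\smallskip
(2) For compact $X$, the criterion $\nabla^qf:\tau^q(X)\to\IR$ holds as
soon as $\nabla^qf$ contains no element $(a,0,1)$. Indeed, $\nabla^qf$ is
then the graph of a function on a subbundle $T\subset\tau^q(X)$, and the
proof of Lemma 2.2 applies to $T$. The resulting bound on the sums
$\lambda_j+\mu_j$ shows that $T$ is saturated, so $T=\tau^q(X)$.
Consequently, Theorem 1.2 also holds for the larger bundles defined with
more than two points in \cite{BMP2, Final Remarks 5.5}.

\smallskip
(3) Polynomial boundedness cannot be dropped from Theorem 1.2. An
$o$-minimal expansion of the real field that is not polynomially bounded
defines the exponential function \cite{M}. It therefore defines the
following flat version of the union of parabolas in
\cite{BMP2, Final Remarks 5.5}. Let $\phi(t)=e^{-1/t}$ for $t>0$, and
$\phi(t)=0$ for $t\le0$. Put
$$
X\ :=\ X_{-1}\cup X_0\cup X_1\ ,\qquad
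X_i\ :=\ \{(t,s):\ 0\le t\le1,\ s=i\phi(t)\}\ .
$$
Let $f=\phi^{3/2}$ on $X_1$, and $f=0$ on $X_{-1}\cup X_0$. The second
difference of $f$ in the variable $s$ is $\phi^{3/2}$, which is not
$O(\phi^2)$. So $f$ has no $\cC^2$ extension.

Nevertheless, $f$ satisfies the criterion of every order $q$. On the union
of any two branches, $f$ agrees with one of $0$, $s\phi^{1/2}$ and
$(s+\phi)\phi^{1/2}/2$. These functions are $\cC^\infty$ and flat at the
origin. Define a bundle $\Gamma$ as follows. Put
$\Gamma_0:=\cP_q^*\times\{0\}$. For $a\in X_i\setminus\{0\}$, let
$\Gamma_a$ consist of the pairs $(\xi,\lambda)$ such that
$\lambda=\xi(T^q_aF)$ for every $\cC^\infty$ extension $F$ of $f|X_i$.
For sequences as in Definition 2.1 and any $F\in\cC^\infty(\IR^2)$,
Taylor's formula gives
$$
\xi_j(T^q_{a_j}F)+\eta_j(T^q_{b_j}F)
\ =\ (\xi_j+\eta_j)(T^q_{a_j}F)+O(|a_j-b_j|)\ \to\ \xi(T^q_aF)\ .
$$
If $a\ne0$, then $a_j$ and $b_j$ eventually lie on the branch through $a$.
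If $a=0$, then along a subsequence they lie on two fixed branches, and we
can take for $F$ one of the three flat functions above. In both cases the
limit lies in $\Gamma$. Thus $\Gamma$ is saturated, and so contains
$\nabla^qf$. Since $\Gamma$ has no element $(a,0,1)$, the criterion holds
by (2).
\endremark

\Refs
\widestnumber\key{BMP3}

\ref\key BC \by E. Bierstone and J.-B. Campesato
\paper $\cC^m$ solutions of semialgebraic equations on curves
\paperinfo arXiv:2610.07210 \yr 2026\endref

\ref\key BCM \by E. Bierstone, J.-B. Campesato and P.D. Milman
\paper $\cC^m$ solutions of semialgebraic or definable equations
\jour Adv. Math. \vol 385 \yr 2021 \finalinfo paper no. 107777\endref

\ref\key BM \by E. Bierstone and P.D. Milman
\paper Semianalytic and subanalytic sets
\jour Inst. Hautes \'Etudes Sci. Publ. Math. \vol 67 \yr 1988
\pages 5--42\endref

\ref\key BMP1 \by E. Bierstone, P.D. Milman and W. Paw\l ucki
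\paper Composite differentiable functions
\jour Duke Math. J. \vol 83 \yr 1996 \pages 607--620\endref

\ref\key BMP2 \bysame
\paper Differentiable functions defined in closed sets. A problem of Whitney
\jour Invent. Math. \vol 151 \yr 2003 \pages 329--352
\finalinfo cited with the numbering of arXiv:math/0111213\endref

\ref\key BMP3 \bysame
\paper Higher-order tangents and Fefferman's paper on Whitney's extension
problem
\jour Ann. of Math. (2) \vol 164 \yr 2006 \pages 361--370\endref

\ref\key DM \by L. van den Dries and C. Miller
\paper Geometric categories and o-minimal structures
\jour Duke Math. J. \vol 84 \yr 1996 \pages 497--540\endref

\ref\key F \by C. Fefferman
\paper Whitney's extension problem for $\cC^m$
\jour Ann. of Math. (2) \vol 164 \yr 2006 \pages 313--359\endref

\ref\key FL \by C. Fefferman and G.K. Luli
\paper $\cC^m$ semialgebraic sections over the plane
\jour J. Math. Soc. Japan \vol 74 \yr 2022\endref

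\ref\key G \by G. Glaeser
\paper \'Etude de quelques alg\`ebres tayloriennes
\jour J. Analyse Math. \vol 6 \yr 1958 \pages 1--124\endref

\ref\key I \by S. Izumi
\paper Restrictions of smooth functions to a closed subset
\jour Ann. Inst. Fourier (Grenoble) \vol 54 \yr 2004
\pages 1811--1826\endref

\ref\key KP \by K. Kurdyka and W. Paw\l ucki
\paper Subanalytic version of Whitney's extension theorem
\jour Studia Math. \vol 124 \yr 1997 \pages 269--280\endref

\ref\key KPV \by B. Kocel-Cynk, W. Paw\l ucki and A. Valette
\paper A simplified proof of the o-minimal Whitney Extension Theorem
\paperinfo arXiv:2603.14924 \yr 2026\endref

\ref\key M \by C. Miller
\paper Exponentiation is hard to avoid
\jour Proc. Amer. Math. Soc. \vol 122 \yr 1994 \pages 257--259\endref

\ref\key P \by G. P\'olya
\paper On the mean-value theorem corresponding to a given linear
homogeneous differential equation
\jour Trans. Amer. Math. Soc. \vol 24 \yr 1922 \pages 312--324\endref

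\ref\key W1 \by H. Whitney
\paper Analytic extensions of differentiable functions defined in closed sets
\jour Trans. Amer. Math. Soc. \vol 36 \yr 1934 \pages 63--89\endref

\ref\key W2 \bysame
\paper Differentiable functions defined in closed sets. I
\jour Trans. Amer. Math. Soc. \vol 36 \yr 1934 \pages 369--387\endref

\endRefs

\enddocument
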